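\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\e}{\varepsilon}
\newcommand{\pp}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lay}[1]{[#1]_\e}
\newcommand{\ns}[2]{\|#1\|_{*,#2}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}
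\DeclareMathOperator{\tr}{tr}

\title{HIGH ERICKSEN NUMBER LIMIT FOR THE ERICKSEN--LESLIE MODEL IN BOUNDED DOMAINS OF $\R^3$: BOUNDARY LAYER, OPTIMAL CONVERGENCE RATE AND APPARENT SLIP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional Ericksen--Leslie equations for nematic liquid crystals in a smooth bounded domain, with no-slip and strong anchoring conditions. When the Ericksen number $\mathrm{Er}$ is large, elasticity is expected to matter only in a thin layer at the wall, and the bulk is expected to flow as Ericksen's transversely isotropic fluid. To our knowledge, this had not been justified for multi-dimensional flows. We prove it for arbitrary positive Frank constants and arbitrary strictly dissipative Leslie coefficients, without Parodi's relation. The initial data are smooth, of any size, and satisfy no compatibility condition beyond the boundary conditions themselves. For large $\mathrm{Er}$, a unique defect-free solution exists on any compact subinterval of the lifespan of the limit flow. Its director converges uniformly after subtraction of a boundary layer of order-one amplitude and thickness $\mathrm{Er}^{-1/2}$. The layer solves a quasilinear parabolic system, which we show to be globally solvable. Without the layer, the director and the velocity gradient converge in $L^2$ at the optimal rate $\mathrm{Er}^{-1/4}$. The velocity converges at the rate $\mathrm{Er}^{-1/2}$, and its first correction is determined by a nonlinear slip law with memory.
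\end{abstract}

\bigbreak \textbf{Key Words:} Ericksen--Leslie equations; High Ericksen number limit; Boundary layers; Apparent slip.

\bigbreak \textbf{AMS Subject Classification 2020:} 35Q35; 76A15; 35B25; 76M45

\section{Introduction}
The continuum theory of nematic liquid crystals was developed by Ericksen \cite{E61} and Leslie \cite{L68}. It describes a fluid of rod-like molecules by a velocity $u$, a pressure $p$ and a unit vector field $d$, the director. The flow turns the director, while Frank elasticity resists its distortion and transmits to the bulk the orientation imposed by the walls. The ratio of viscous to elastic torques is the Ericksen number $\mathrm{Er}$. It is large in fast flows, in large samples and in polymeric nematics. With $\e^2=\mathrm{Er}^{-1}$, the equations read
\begin{equation}\label{EL}
\begin{cases}
\pp_tu+u\cdot\nabla u+\nabla p=\di(\sigma^L+\sigma^E)+f,\qquad \di u=0,\\
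\gamma_1N+\gamma_2\Pi_dAd=H,\qquad |d|=1.
\end{cases}
\end{equation}
Here $f$ is a given force, $A$ and $\omega$ are the symmetric and skew parts of $\nabla u$, $\Pi_d=I-d\otimes d$, and $N=\pp_td+u\cdot\nabla d-\omega d$. The Leslie stress is
\[
\sigma^L=\alpha_1(d\cdot Ad)\,d\otimes d+\alpha_2N\otimes d+\alpha_3d\otimes N+\alpha_4A+\alpha_5Ad\otimes d+\alpha_6d\otimes Ad,
\]
and $\gamma_1=\alpha_3-\alpha_2$, $\gamma_2=\alpha_6-\alpha_5$. The molecular field and the Ericksen stress are
\[
H=\e^2\Pi_d(\di W_P-W_d),\qquad \sigma^E=-\e^2(\nabla d)^\top W_P,
\]
where $W=W(d,P)$, $P=\nabla d$, is the Oseen--Frank energy:
\[
2W=k_1(\di d)^2+k_2(d\cdot\curl d)^2+k_3|d\times\curl d|^2+k_4\big(\tr((\nabla d)^2)-(\di d)^2\big).
\]
The constants $\alpha_i,k_i$ do not depend on $\e$, so the Reynolds number is fixed. We assume only that $k_1,k_2,k_3>0$ and that the viscous dissipation is positive definite:
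\begin{equation}\label{diss}
\alpha_1(d\cdot Ad)^2+\alpha_4|A|^2+(\alpha_5+\alpha_6)|Ad|^2+(\alpha_2+\alpha_3+\gamma_2)N\cdot Ad+\gamma_1|N|^2\ge c(|A|^2+|N|^2)
\end{equation}
for some $c>0$, all unit $d$, all $N\perp d$ and all symmetric trace-free $A$. In particular $\gamma_1>0$.

We first recall what is known for fixed $\e$. Lin and Liu \cite{LL} began the analysis with a simplified and penalized model. For the full Leslie stress and equal elastic constants, local well-posedness was proved by Wang, Zhang and Zhang \cite{WZZ} in the whole space, and by Hieber and Pr\"uss \cite{HP} in bounded domains with a Neumann condition on $d$. Hieber, Li and Wilke \cite{HLW} recently treated unequal elastic constants, with a no-anchoring boundary condition and a restriction on the $k_i$. Lasarzik \cite{La} constructed global measure-valued solutions. Smooth solutions of the simplified model can blow up in finite time, as shown by Huang, Lin, Liu and Wang \cite{HLLW}. These works do not address the dependence on $\e$.

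Much less is known as $\e\to0$. Orientational boundary layers in shear flow go back to Leslie \cite{L68}. Calderer and Mukherjee \cite{CM} studied plane shear and Poiseuille flows at large $\mathrm{Er}$ for a model with variable degree of orientation. Formal large-$\mathrm{Er}$ asymptotics for channel and Hele-Shaw flows can be found in \cite{CWMWW,CMW}. The closest convergence theorem that we know is due to Wu, Xu and Zarnescu \cite{WXZ}. They considered the co-rotational Beris--Edwards model with one elastic constant on the two-dimensional torus, and let the Ericksen and Reynolds numbers tend to infinity together. In that setting there is no wall, and the limit velocity solves the Euler equations independently of the orientation.

On the other hand, boundary layers caused by the loss of one diffusion in a viscous complex fluid have been justified for some semilinear models in the half-plane. Wang and Wen \cite{WW} treated an Oldroyd-B model. Wang and Zhang \cite{WZ} treated micropolar fluids, where the layer has order-one amplitude and solves the heat equation, under high-order compatibility conditions. Chen, Wang and Zhang \cite{CWZ} avoided such conditions for the planar Navier--Stokes equations with vanishing vertical viscosity.

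For \eqref{EL} the layer is nonlinear, and it changes the viscosity and the velocity gradient at leading order. Three questions arise. Does a regular solution exist for a time independent of $\e$, or can the large gradients at the wall create defects? Does the solution converge, and to which boundary value problem? What effect does the anchoring have on the bulk flow? We answer all three.

\subsection{Reformulation of the problem}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary $\Gamma$. We impose no-slip and strong anchoring:
\begin{equation}\label{ibc}
(u,d)|_{t=0}=(u_0,d_0),\qquad u|_\Gamma=0,\qquad d|_\Gamma=d_0|_\Gamma .
\end{equation}
Throughout the paper the data are independent of $\e$ and satisfy
\begin{equation}\label{data}
u_0,d_0\in C^\infty(\overline\Omega),\quad f\in C^\infty(\overline\Omega\times[0,\infty)),\quad \di u_0=0,\quad u_0|_\Gamma=0,\quad |d_0|=1.
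\end{equation}
The last term of $W$ is a null Lagrangian, and $\di\sigma^E=-(\nabla d)^\top H-\e^2\nabla W$. Hence $k_4$ affects only the pressure. Following \cite{HKL}, we take $k_4=\min(k_1,k_2,k_3)$ and write, for unit fields,
\begin{equation}\label{frank}
2W=k_4|\nabla d|^2+(k_1-k_4)(\di d)^2+(k_2-k_4)(d\cdot\curl d)^2+(k_3-k_4)|d\times\curl d|^2 .
\end{equation}
Put $\lambda=-\gamma_2/\gamma_1$ and define linear maps $B(d),K(d),M(d)$ by
\begin{gather*}
B(d)\nabla u=\omega d+\lambda\Pi_dAd,\qquad K(d)H=\gamma_1^{-1}(\alpha_2H\otimes d+\alpha_3d\otimes H),\\
M(d)\nabla u=\alpha_4A+\big(\alpha_1-\lambda(\alpha_2+\alpha_3)\big)(d\cdot Ad)\,d\otimes d+(\alpha_5+\lambda\alpha_2)(Ad\otimes d+d\otimes Ad).
\end{gather*}
Since $N=\lambda\Pi_dAd+\gamma_1^{-1}H$ and $\alpha_5+\lambda\alpha_2=\alpha_6+\lambda\alpha_3$, system \eqref{EL} becomes
\begin{equation}\label{EL2}
\begin{cases}
\pp_tu+u\cdot\nabla u+\nabla p=\di\big(M(d)\nabla u+K(d)H+\sigma^E\big)+f,\qquad\di u=0,\\
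\pp_td+u\cdot\nabla d=B(d)\nabla u+\gamma_1^{-1}H .
\end{cases}
\end{equation}
Setting $\e=0$ gives the transversely isotropic fluid of Ericksen \cite{E60}:
\begin{equation}\label{TIF}
\begin{cases}
\pp_tu^0+u^0\cdot\nabla u^0+\nabla p^0=\di\big(M(d^0)\nabla u^0\big)+f,\qquad\di u^0=0,\\
\pp_td^0+u^0\cdot\nabla d^0=B(d^0)\nabla u^0,\qquad |d^0|=1,\\
(u^0,d^0)|_{t=0}=(u_0,d_0),\qquad u^0|_\Gamma=0 .
\end{cases}
\end{equation}
No boundary condition can be imposed on $d^0$, and in general the wall shear turns it away from $d_0$.

Let $\nu$ be the inward unit normal and set
\[
\bar q=d^0|_\Gamma,\qquad \bar s=\pp_\nu u^0|_\Gamma,\qquad \tau=\Pi_\nu\big(M(\bar q)(\bar s\otimes\nu)\big)\nu .
\]
Then $\nabla u^0|_\Gamma=\bar s\otimes\nu$, $\bar s\perp\nu$, and $\tau$ is the wall shear stress of the limit flow. The boundary layer consists of a director $q(x',z,t)$ and a shear rate $s(x',z,t)\perp\nu$. For each $x'\in\Gamma$ they solve, on the half-line $z>0$,
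\begin{equation}\label{BL}
\begin{cases}
\pp_tq=B(q)(s\otimes\nu)+\gamma_1^{-1}H^\nu,\qquad
\Pi_\nu\big(M(q)(s\otimes\nu)+K(q)H^\nu\big)\nu=\tau,\\
H^\nu=\Pi_q\big(\pp_z(W_P(q,q_z\otimes\nu)\nu)-W_d(q,q_z\otimes\nu)\big),\qquad |q|=1,\\
q|_{t=0}=q|_{z=0}=d_0(x'),\qquad q\to\bar q\ \text{ as }z\to\infty .
\end{cases}
\end{equation}
The decaying profiles are
\begin{equation}\label{profiles}
d^b=q-\bar q,\qquad s^b=s-\bar s,\qquad u^b=-\int_z^\infty s^b\dd z' .
\end{equation}

\subsection*{Notation}
Constants $C,c>0$ may depend on $\Omega$, $T$, the material constants and the data, but not on $\e\in(0,1]$. We write $X\lesssim Y$ for $X\le CY$.
\begin{itemize}
\item $(\nabla u)_{ij}=\pp_ju_i$ and $(\di\sigma)_i=\pp_j\sigma_{ij}$. The $L^2$ norm and inner product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We put $L^p_tX=L^p(0,t;X)$ and $\V=\{v\in H^1_0(\Omega)^3:\di v=0\}$.
\item The \emph{collar} is the set of points $x'+y\nu(x')$ with $x'\in\Gamma$ and $0<y<3y_0$, for a fixed small $y_0$. Functions on $\Gamma$ are extended to it independently of $y$. The function $\varrho\in C^\infty(\overline\Omega)$ is positive in $\Omega$ and equals $y$ in the collar. The smooth cut-off $\chi(y)\in[0,1]$ equals $1$ for $y\le y_0$ and $0$ for $y\ge2y_0$.
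\item $Z_1,\dots,Z_6$ are the components of $\nabla\varrho\times\nabla$ and $\varrho\nabla$. They generate all smooth vector fields tangent to $\Gamma$. A product of $|\alpha|$ of them is written $Z^\alpha$. In the collar one may equivalently use $y\pp_y$ and vector fields on $\Gamma$.
\item The conormal norms are
\begin{gather*}
\|\phi\|_k=\sum_{|\alpha|\le k}\|Z^\alpha\phi\|,\qquad \|\phi\|_{j,k}=\sum_{i\le j}\|\nabla^i\phi\|_k,\qquad \|\phi\|_{\e,k}=\|\phi\|_k+\e\|\nabla\phi\|_k,\\
\ns{\phi}{k}=\|\phi\|_k+\sum_{|\alpha|\le k}\sup_{0<y<3y_0}\|Z^\alpha\phi(\cdot,y)\|_{L^2(\Gamma)} .
\end{gather*}
The spaces defined by $\|\cdot\|_k$ and $\|\cdot\|_{j,k}$ are $H^{0,k}$ and $H^{j,k}$. For a function defined only in the collar, the norms are taken there.
\item For a profile $\phi(x',z,t)$ we put $\lay{\phi}=\chi(y)\phi(x',y/\e,t)$. On profiles, $Z^\alpha$ is a product of $z\pp_z$ and vector fields on $\Gamma$.
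\item $\cZ$ is the space of $\phi(z,t)$ with $(1+z)\phi\in H^1(0,T;L^2(\R_+))\cap L^2_TH^2(\R_+)$. For such $\phi$ we have $(1+z)\phi\in C([0,T];H^1(\R_+))$.
\end{itemize}

\subsection{Main results}
The first two statements provide the limit flow and the layer.

\begin{proposition}\label{prop1}
Assume \eqref{diss} and \eqref{data}. There are a maximal time $T_*\in(0,\infty]$ and a unique solution of \eqref{TIF} such that, for every $T<T_*$,
\[
u^0\in L^2_TH^{2,8},\qquad \pp_tu^0\in L^2_TH^{0,8},\qquad d^0\in L^\infty_TH^{1,8}.
\]
\end{proposition}

\begin{proposition}\label{prop2}
Let $T<T_*$. For each $x'\in\Gamma$, problem \eqref{BL} has a unique solution on $[0,T]$ with $d^b\in\cZ$. For $|\alpha|\le6$,
\[
\sup_{x'\in\Gamma}\Big(\|Z^\alpha d^b\|_{\cZ}+\|(1+z)Z^\alpha s^b\|_{H^{1/4}(0,T;L^2(\R_+))}\Big)<\infty .
\]
\end{proposition}

We call $(u,d)$ a \emph{regular solution} of \eqref{EL}, \eqref{ibc} on $[0,T]$ if
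\[
u\in L^6_TH^{0,4}\cap L^2_T(H^{1,4}\cap\V),\qquad d\in L^\infty_TH^{1,4}\cap L^2_TH^{2,4},
\]
the momentum equation holds in $L^2_T\V'$, the director equation holds almost everywhere, and \eqref{ibc} is satisfied. Lemma \ref{lem:prod} below then gives $\pp_td\in L^2_TH^{0,4}$ and $\nabla d\in L^4_TL^\infty$. In particular $d\in C([0,T];H^{1,4})\subset C(\overline\Omega\times[0,T])$, so there are no defects. Our main theorem is the following.

\begin{theorem}\label{thm1}
Assume $k_1,k_2,k_3>0$, \eqref{diss} and \eqref{data}, and let $T<T_*$. There are $\e_0,C>0$ such that, for $0<\e\le\e_0$, problem \eqref{EL}, \eqref{ibc} has a unique regular solution $(u,d)$ on $[0,T]$. It satisfies
\begin{gather}
\|u-u^0\|_{L^2_TL^\infty}+\|\nabla(u-u^0)-\lay{s^b\otimes\nu}\|_{L^2_TH^{0,4}}+\|d-d^0-\lay{d^b}\|_{L^\infty_TH^{0,4}}\le C\e,\label{rate1}\\
\|d-d^0-\lay{d^b}\|_{L^\infty_TL^\infty}\le C\e^{1/2},\qquad \|u-u^0\|_{L^\infty_TL^2}\le C\e^{3/4}.\label{rate2}
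\end{gather}
\end{theorem}

\begin{remark}
Neither the data nor the layer need be small. Both flow-aligning and tumbling materials are covered, and Parodi's relation $\alpha_2+\alpha_3=\gamma_2$ is not used. Existence of $(u,d)$ is part of the conclusion.
\end{remark}

\begin{remark}
A solution that is smooth up to $\Gamma\times\{0\}$ must satisfy $\gamma_1B(d_0)\nabla u_0+H|_{t=0}=0$ on $\Gamma$. For data independent of $\e$, this would forbid the initial wall shear to exert any torque on the director. It is therefore important that no such condition is assumed.
\end{remark}

The second theorem says when the layer is present, gives the exact convergence rates, and identifies the effect of the anchoring on the bulk. Primes on $M$ and $B$ denote derivatives in $d$.

\begin{theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, the following hold.

\emph{(i)} We have $d^b\not\equiv0$ if and only if $d^0\not\equiv d_0$ on $\Gamma\times[0,T]$. This is the case whenever $B(d_0)\nabla u_0\ne0$ at some point of $\Gamma$. Then $d$ does not converge uniformly to $d^0$, whereas in all cases
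\[
|d-d^0|\le C(\e^{1/2}+\e/\delta)\quad\text{where }\operatorname{dist}(x,\Gamma)\ge\delta .
\]

\emph{(ii)} Uniformly for $t\in[0,T]$,
\begin{align*}
\|(d-d^0)(t)\|&=\e^{1/2}\|d^b(t)\|_{L^2(\Gamma\times\R_+)}+O(\e),\\
\|\nabla(u-u^0)\|_{L^2_TL^2}&=\e^{1/2}\|s^b\|_{L^2_TL^2(\Gamma\times\R_+)}+O(\e).
\end{align*}

\emph{(iii)} As $\e\to0$, $\e^{-1}(u-u^0,\,d-d^0-\lay{d^b})$ converges weakly in $L^2_TL^2$ to the unique weak solution $(u^1,d^1)\in L^2_TH^{1,4}\times L^\infty_TH^{0,4}$, with $d^1\perp d^0$ and zero initial data, of
\begin{equation}\label{first}
\begin{cases}
\pp_tu^1+\di(u^0\otimes u^1+u^1\otimes u^0)+\nabla p^1=\di\big(M(d^0)\nabla u^1+M'(d^0)[d^1]\nabla u^0\big),\\
\pp_td^1+u^0\cdot\nabla d^1+u^1\cdot\nabla d^0=B(d^0)\nabla u^1+B'(d^0)[d^1]\nabla u^0,\\
\di u^1=0,\qquad u^1|_\Gamma=u_{\rm slip}:=\displaystyle\int_0^\infty s^b\dd z .
\end{cases}
\end{equation}
In particular, the rate $\e$ for $u-u^0$ in \eqref{rate1} is optimal if $u_{\rm slip}\not\equiv0$.
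\end{theorem}

\begin{remark}
Seen from the bulk, the fluid slips along the wall with velocity $\mathrm{Er}^{-1/2}u_{\rm slip}$. By \eqref{BL}, $u_{\rm slip}(x',t)$ is determined by $\nu(x')$, the anchoring direction $d_0(x')$, and the history of $\tau(x',\cdot)$ up to time $t$. We do not claim that the two rates in \eqref{rate2} are optimal.
\end{remark}

\subsection{Main ideas}
We write $(u,d)=(u^a,d^a)+(U,D)$, where $(u^a,d^a)$ contains the limit flow and the leading layer. Two devices that we use appear in the micropolar analysis of \cite{WZ}. One is to integrate the momentum balance across the layer and eliminate the layer shear. The other is to apply Hardy's inequality to the singular term $U\cdot\nabla d^a$, which is possible because $U$ vanishes at the wall and the viscosity is fixed. Here the elimination produces a quasilinear system. Its mobility is a Schur complement of \eqref{diss}, so it is parabolic, and its one-dimensional Frank energy gives global existence.

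Since $\nabla u$ has a layer of order one, the $L^2$ norm of $D$ does not suffice. The right energy is $\|U\|^2+\|D\|^2+\|\e\nabla D\|^2$, with dissipation $\|\nabla U\|^2+\|\e^2\nabla^2D\|^2$. We propagate it uniformly in $\e$ in conormal spaces, the spaces used for the inviscid limit in \cite{MR}. No time derivative is commuted with the equations, so no compatibility condition arises. In these norms the nonlinear terms lose only a factor $\e^{-1/2}$. Thus a residual of size $\e$ is enough, and no higher profile is needed.

The price is that the profiles are rough in time. We obtain their regularity from smooth dependence on parameters, in the manner of Angenent \cite{An}. This shows that $s^b$ inherits a quarter of a time derivative from $\tau$. That is exactly enough to build, by a causal Fourier multiplier, a no-slip velocity corrector of size $\e$ in $H^{1/2}_tL^2$.

Section \ref{sec:prelim} contains the analytic tools. In Section \ref{sec:approx} we solve the layer problem and construct the approximate solution. Section \ref{sec:just} contains the error estimates and the proofs of both theorems. Proposition \ref{prop1} is proved in Appendix \ref{app}.

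\section{Preliminaries}\label{sec:prelim}
We start with product and Hardy inequalities in the conormal norms.

\begin{lemma}\label{lem:prod}
Let $m\ge3$ and $0\le k\le m$, and let $w$ be a vector field vanishing on $\Gamma$.
\begin{itemize}
\item[(i)] $\|\phi\|_{L^\infty}\lesssim\ns{\phi}{2}$ and $\ns{\phi}{k}^2\lesssim\|\phi\|_k\|\phi\|_{1,k}$. In particular $\ns{\phi}{k}\lesssim\e^{-1/2}\|\phi\|_{\e,k}$.
\item[(ii)] $\|\phi\psi\|_k\lesssim\min\{\ns{\phi}{m}\|\psi\|_k,\ \ns{\phi}{k}\|\psi\|_m\}$ and $\ns{\phi\psi}{m}\lesssim\ns{\phi}{m}\ns{\psi}{m}$. Composition with a smooth function preserves boundedness in $\ns{\cdot}{m}$.
\item[(iii)] $\|w/\varrho\|_k\lesssim\|\nabla w\|_k$, $\ns{w/\varrho}{k}\lesssim\ns{\nabla w}{k}$, and $\|Z^\alpha\phi\|_{H^{-1}}\lesssim\|\varrho\phi\|_{|\alpha|}$. In the collar, $\ns{y^{-1/2}(\phi-\phi|_\Gamma)}{k}\lesssim\|\nabla\phi\|_k$.
\item[(iv)] If $m\ge4$ and $|\alpha|=k$, then $\|[Z^\alpha,w\cdot\nabla]\phi\|\lesssim\min\{\ns{\nabla w}{m}\|\phi\|_k,\ \|\nabla w\|_m\ns{\phi}{k}\}$.
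\end{itemize}
\end{lemma}

\begin{proof}
Away from $\Gamma$ all derivatives are conormal and $H^2\subset L^\infty$. In the collar we use $H^2(\Gamma)\subset L^\infty(\Gamma)$ for each $y$, and the one-dimensional Sobolev inequality in $y$. This gives (i) and
\begin{equation}\label{basic}
\|\phi\psi\|\lesssim\min\{\ns{\phi}{2}\|\psi\|,\ \ns{\phi}{0}\|\psi\|_2\}.
\end{equation}
If $|\beta|+|\beta'|\le k$, then $|\beta|\le m-2$ or $|\beta'|\le k-2$. Hence Leibniz' rule and \eqref{basic} give the first inequality of (ii). In a product with at most $m$ derivatives in total, all factors but one carry at most $m-2$ derivatives and are therefore bounded. This gives the rest of (ii).

For (iii), note that $Z_j\varrho/\varrho$ is smooth and that $Z^\alpha w$ vanishes on $\Gamma$. The first and third inequalities follow from Hardy's inequality $\|v/\varrho\|\lesssim\|\nabla v\|$, $v\in H^1_0$, and from its dual. The second follows from $w/y=\int_0^1\pp_yw(x',\theta y)\dd\theta$. The fourth follows from $\|v(\cdot,y)\|_{L^2(\Gamma)}\lesssim y^{1/2}\|\pp_yv\|$ with $v=Z^\alpha(\phi-\phi|_\Gamma)$.

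Finally, $w\cdot\nabla=(w/\varrho)\cdot\varrho\nabla$. So the commutator in (iv) is a combination, with smooth coefficients, of products $Z^\beta(w/\varrho)Z^{\beta'}\phi$ with $|\beta|,|\beta'|\le k$ and $|\beta|+|\beta'|\le k+1$. Since $m\ge4$, again $|\beta|\le m-2$ or $|\beta'|\le k-2$. We conclude by \eqref{basic} and (iii).
\end{proof}

Two elementary facts will be used in the collar. By scaling, for $0\le\theta\le1$,
\begin{equation}\label{scale}
\|y^\theta\lay{\phi}\|_k\lesssim\e^{\theta+1/2}\sum_{|\alpha|\le k}\|(1+z)Z^\alpha\phi\|_{L^2(\Gamma\times\R_+)} .
\end{equation}
The half-line convolution $\phi*\psi(y)=y\int_0^1\phi((1-\theta)y)\psi(\theta y)\dd\theta$ satisfies
\begin{equation}\label{conv}
y\pp_y(\phi*\psi)=(\phi+y\pp_y\phi)*\psi+\phi*(y\pp_y\psi).
\end{equation}
We also use the following classical elliptic results. The first is given by the usual difference quotient proof of $H^2$ regularity. For the second, see \cite{GM}.

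\begin{lemma}\label{lem:ell}
Let $a(x)$ be a fourth-order tensor with $|a|\le C$ and $aP:P\ge c|P|^2$ for all matrices $P$.

\emph{(i)} If $a$ is Lipschitz and $D\in H^2\cap H^1_0$, then $\|\nabla^2D\|\lesssim\|\di(a\nabla D)\|+(1+\|\nabla a\|_{L^\infty})\|\nabla D\|$, with a constant depending only on $\Omega,c,C$.

\emph{(ii)} If $a$ is smooth, $F\in L^2$, and $U\in\V$ solves $-\di(a\nabla U)=F$ in $\V'$, then $\|U\|_{H^2}\le C_a\|F\|$.
\end{lemma}

Let $\|\Phi\|_{\cH_t}$ be the infimum of the $H^{1/2}(\R;L^2(\Omega))$ norms of all extensions of $\Phi|_{(0,t)}$ that vanish for negative times. By Sobolev embedding, $\|\Phi\|_{L^6_tL^2}\lesssim\|\Phi\|_{\cH_t}$. From now on, an evolution equation \emph{with zero past} is understood in distributions on $(-\infty,t)$, with unknowns and sources extended by zero to negative times. Equations containing a pressure are tested against $\V$.

\begin{lemma}\label{lem:stokes}
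For $F\in L^2_t\V'$ and $\Phi\in\cH_t$, the equation $\pp_t(U-\Phi)-\Delta U+\nabla P=F$ with zero past has a unique solution $U\in L^2_t\V$. Uniformly in $t$,
\[
\|U\|_{L^2_t\V}+\|U\|_{\cH_t}\lesssim\|F\|_{L^2_t\V'}+\|\Phi\|_{\cH_t}.
\]
\end{lemma}

\begin{proof}
Extend $F$ and $\Phi$ to $\R$ and take the Fourier transform in time, with variable $\zeta$. For each $\zeta$ the Lax--Milgram lemma gives $\widehat U\in\V$. Testing with $\widehat U$ yields
\[
|\zeta|\|\widehat U\|^2+\|\nabla\widehat U\|^2\lesssim\|\widehat F\|_{\V'}^2+|\zeta|\|\widehat\Phi\|^2 .
\]
This proves the estimate. On $(-\infty,0)$ the function $\|U\|^2$ is nonincreasing and integrable, hence zero. Uniqueness follows from the energy identity.
\end{proof}

\begin{lemma}\label{lem:gron}
Let $x\ge0$ be bounded and nondecreasing on $[0,T]$, let $b\in L^2(0,T)$, and let $\|\phi\|_{L^6(0,t)}\le x(t)$. If $x(t)\le x_0+C\|bx\|_{L^2(0,t)}+C\|\phi\|_{L^2(0,t)}$ for all $t$, then $x(T)\le C'x_0$, where $C'$ depends only on $C$, $T$ and $\|b\|_{L^2}$.
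\end{lemma}

\begin{proof}
Divide $[0,T]$ into intervals $I$ with $C(\|b\|_{L^2(I)}+|I|^{1/3})\le\frac12$. Then bound $x$ at their endpoints successively.
\end{proof}

Finally, we remove the constraint $|d|=1$. Let $\cO=\{d\in\R^3:\frac12<|d|<2\}$. For $d\ne0$ put $n=d/|d|$ and
\[
M(d)=M(n),\qquad B(d)=B(n),\qquad K(d)h=K(n)\Pi_nh .
\]
Define a symmetric tensor $a(d)$ by
\[
\widetilde W(d,\nabla d):=W(n,\nabla n)+\tfrac12\big|\nabla|d|\big|^2=\tfrac12a(d)\nabla d:\nabla d .
\]
By \eqref{frank}, $a$ is uniformly positive definite on $\cO$. Varying $n$ and $|d|$ separately gives
\begin{equation}\label{hext}
h:=\e^2(\di\widetilde W_P-\widetilde W_d)=|d|^{-1}H(n)+\e^2(\Delta|d|)\,n ,
\end{equation}
where $H(n)$ is the molecular field of $n$. Set
\[
\cS=M(d)\nabla u+K(d)h-\e^2(\nabla d)^\top\big(a(d)\nabla d\big),\qquad \cR=B(d)\nabla u+\gamma_1^{-1}h .
\]
For unit fields, \eqref{EL2} coincides with
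\begin{equation}\label{ext}
\pp_tu+\di(u\otimes u)+\nabla p=\di\cS+f,\qquad \di u=0,\qquad \pp_td+u\cdot\nabla d=\cR .
\end{equation}
Conversely, let $(u,d)$ solve \eqref{ext}, \eqref{ibc} in the spaces of regular solutions, with $d$ valued in $\cO$. By \eqref{hext},
\begin{equation}\label{length}
(\pp_t+u\cdot\nabla)|d|=\gamma_1^{-1}\e^2\Delta|d| .
\end{equation}
Testing with $|d|-1$ shows that $|d|=1$.

Both $\cS$ and $\cR$ are $\e$-independent functions of
\[
J(u,d)=(d,\pi,\xi),\qquad \pi=\e\nabla d,\qquad \xi=(\nabla u,\e^2\nabla^2d).
\]
They have the form
\begin{equation}\label{form}
\cF(d,\pi,\xi)=F_1(d)\xi+F_2(d)[\pi,\pi],
\end{equation}
with $F_1(d)$ linear and $F_2(d)$ symmetric bilinear. We cut off $F_1,F_2$ outside a neighbourhood of $\overline\cO$, so that they are smooth on $\R^3$.

\begin{lemma}\label{lem:coer}
For $d\in\cO$, $h\in\R^3$ and every trace-free matrix $G$ with symmetric part $A$,
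\begin{equation}\label{coer}
\big(M(d)G+K(d)h\big):G+\big(B(d)G+\gamma_1^{-1}h\big)\cdot h\ge c(|A|^2+|h|^2).
\end{equation}
\end{lemma}

\begin{proof}
The component of $h$ along $n$ contributes exactly $\gamma_1^{-1}(n\cdot h)^2$. So let $|d|=1$ and $h=H\perp d$. Put $\omega=G-A$ and $N=\lambda\Pi_dAd+\gamma_1^{-1}H$. The left side is $\sigma^L:(A+\omega)+(N+\omega d)\cdot H$. We have
\[
\sigma^L:\omega=-(\gamma_1N+\gamma_2Ad)\cdot\omega d=-H\cdot\omega d .
\]
What remains is $\sigma^L:A+N\cdot H$, which is the left side of \eqref{diss}.
\end{proof}

\section{Construction of an approximate solution}\label{sec:approx}
Fix $T<T_*$. Proposition \ref{prop1}, Lemma \ref{lem:prod} and the equation for $d^0$ give
\begin{equation}\label{outer}
u^0\in L^\infty_TH^{1,8},\qquad \pp_td^0\in L^2_TH^{1,7}.
\end{equation}

\subsection{Asymptotic analysis}\label{sec:asym}
Near the wall we expect $d\approx q(x',y/\e,t)$ and $\nabla u\approx s(x',y/\e,t)\otimes\nu$. The corresponding values of $J$ in the bulk, at the outer edge of the layer, and inside the layer are
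\begin{gather*}
J^0=(d^0,0,\xi^0),\quad \xi^0=(\nabla u^0,0);\qquad \bar J=(\bar q,0,\bar\xi),\quad\bar\xi=(\bar s\otimes\nu,0);\\
\bar J+J^b,\qquad J^b=(d^b,\pi^b,\xi^b)=\big(d^b,\ q_z\otimes\nu,\ (s^b\otimes\nu,\ q_{zz}\otimes\nu\otimes\nu)\big).
\end{gather*}
For $\cF=\cS$ or $\cR$, put $\cF^b=\cF(\bar J+J^b)-\cF(\bar J)$. The director equation at order $1$ and the momentum equation at order $\e^{-1}$ require
\begin{equation}\label{layerid}
\pp_td^b=\cR^b,\qquad (\cS^b-p^bI)\nu=0,
\end{equation}
where $p^b=\nu\cdot\cS^b\nu$ is the layer pressure.

Solutions of \eqref{BL} satisfy \eqref{layerid} exactly. Indeed, $u^0\cdot\nabla d^0$ has zero trace, so
\begin{equation}\label{wallode}
\pp_t\bar q=B(\bar q)(\bar s\otimes\nu)=\cR(\bar J).
\end{equation}
Moreover, the Ericksen stress of the layer maps $\nu$ to a multiple of $\nu$. Hence $\Pi_\nu\cS(\bar J+J^b)\nu=\tau=\Pi_\nu\cS(\bar J)\nu$.

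We now eliminate $s$, using the extended coefficients. Define the symmetric positive matrix $g(q)$ by $g(q)v\cdot v=a(q)(v\otimes\nu):(v\otimes\nu)$. The molecular field of the layer is
\begin{equation}\label{h1d}
h=(g(q)q_z)_z-\tfrac12\pp_qg(q)[q_z,q_z],
\end{equation}
and it equals $H^\nu$ when $|q|=1$. By \eqref{coer}, the map $s\mapsto\Pi_\nu(M(q)(s\otimes\nu))\nu$ is positive definite on $\nu^\perp$. So for $\tau,h\in\R^3$ the equation
\[
\Pi_\nu\big(M(q)(s\otimes\nu)+K(q)h\big)\nu=\Pi_\nu\tau
\]
has a unique solution $s\perp\nu$. It is linear in $(\tau,h)$ and smooth in $(q,\nu)$. With this $s$, write
\[
B(q)(s\otimes\nu)+\gamma_1^{-1}h=\Theta(q)\tau+\Lambda(q)h .
\]
Then $\Theta(q)\tau\perp q$. For $\tau=0$ and $G=s\otimes\nu$, the first term of \eqref{coer} vanishes. Therefore
\begin{equation}\label{schur}
\Lambda(q)h\cdot h\ge c|h|^2,\qquad q\in\cO .
\end{equation}
We are led to the problem
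\begin{equation}\label{red}
q_t=\Theta(q)\tau+\mu^{-2}\Lambda(q)h,\qquad \bar q_t=\Theta(\bar q)\tau,\qquad q|_{t=0}=q|_{z=0}=\bar q(0)=q_0 .
\end{equation}
For $\mu=1$, $q_0=d_0(x')$ and $|q|=1$, this is \eqref{BL} together with \eqref{wallode}. The auxiliary parameter $\mu>0$ replaces $q(z,t)$ by $q(\mu z,t)$.

\subsection{Regularity of the boundary layer profiles}
In this subsection spatial norms are taken over $z\in\R_+$. Let $\cZ_0$ be the subspace of $\cZ$ of functions vanishing at $z=0$ and at $t=0$.

\begin{lemma}\label{lem:lin1d}
Let $q\in H^1(0,T)+\cZ$ take values in $\cO$. Let $\cK(t)$ be linear operators with $\|(1+z)\cK\phi\|\le b(t)\|(1+z)\phi\|_{H^1}$, where $b\in L^2(0,T)$. If $(1+z)G\in L^2_TL^2$, then
\[
\phi_t-\Lambda(q)g(q)\phi_{zz}-\cK\phi=G
\]
has a unique solution in $\cZ_0$, and $\|\phi\|_\cZ\le C\|(1+z)G\|_{L^2_TL^2}$. The constant depends on $q$ and $b$ only through $\|b\|_{L^2}$, $\|q_z\|_{L^2_TL^\infty}$ and $\|q_t\|_{L^2_T(L^2+L^\infty)}$.
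\end{lemma}

\begin{proof}
Passing to the unknown $(1+z)\phi$ changes only $\cK$, so we may drop the weight. Put $\eta=(g\phi_z)_z$, so that $\|g\phi_{zz}-\eta\|\lesssim\|q_z\|_{L^\infty}\|\phi_z\|$. Test the equation with $\phi-\eta$. We use \eqref{schur} and
\[
|\langle g_t\phi_z,\phi_z\rangle|\lesssim\|q_t\|_{L^2+L^\infty}\|\phi_z\|\|\phi_z\|_{H^1}.
\]
For $E=\|\phi\|^2+\langle g\phi_z,\phi_z\rangle$ we obtain
\[
E'+c\|\eta\|^2\lesssim\big(1+b^2+\|q_z\|_{L^\infty}^2+\|q_t\|_{L^2+L^\infty}^2\big)E+\|G\|^2 .
\]
This gives the estimate. It is uniform when $(\Lambda,g,\cK)$ moves along the segment to $(I,I,0)$. Existence follows by the method of continuity, starting from the heat equation.
\end{proof}

\begin{lemma}\label{lem:global}
For every $\mathfrak p=(\mu,\nu,q_0,\tau)\in(0,\infty)\times\mathbb S^2\times\mathbb S^2\times L^2(0,T;\R^3)$, problem \eqref{red} has a unique $\cO$-valued solution with $q-\bar q\in\cZ$. It satisfies $|q|=1$, and the map $\mathfrak p\mapsto q-\bar q\in\cZ$ is $C^\infty$.
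\end{lemma}

\begin{proof}
\emph{Step 1: local structure.} The ordinary differential equation for $\bar q$ preserves $|\bar q|=1$. Its solution depends smoothly on $\mathfrak p$ in $H^1(0,T)$. Write
\[
q=\bar q+(q_0-\bar q)e^{-z}+\phi,\qquad \phi\in\cZ_0 .
\]
The equation becomes
\begin{equation}\label{red2}
(q-\bar q)_t-\mu^{-2}\Lambda(q)g(q)q_{zz}-\mu^{-2}Q(q)[q_z,q_z]-(\Theta(q)-\Theta(\bar q))\tau=0,
\end{equation}
where $Q(q)$ is bilinear and smooth in $(q,\nu)$. For $\psi\in\cZ$ we have $(1+z)\psi\in L^\infty_TL^\infty$ and $\psi_z\in L^4_TL^\infty$. Hence the left side of \eqref{red2} is a smooth function of $(\mathfrak p,\phi)$, with values in $(1+z)^{-1}L^2_TL^2$, on the open set where $q$ is $\cO$-valued.

After rescaling $z$, its derivative in $\phi$ is an operator as in Lemma \ref{lem:lin1d}, with
\[
b\lesssim1+|\tau|+\|q_{zz}\|+\|q_z\|_{L^\infty}^2 .
\]
The difference of two solutions solves a homogeneous equation of the same type. Thus solutions are unique. By the implicit function theorem, the set of $\mathfrak p$ for which a solution exists is open, and the solution is smooth in $\mathfrak p$ there. As in \eqref{length}, $|q|$ solves a heat equation with data $1$. So $|q|=1$.

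\emph{Step 2: a priori bounds.} By scaling, take $\mu=1$. Let $E=\frac12\langle gq_z,q_z\rangle$. Formula \eqref{h1d} gives $\pp_z(\frac12gq_z\cdot q_z)=h\cdot q_z$, so
\begin{equation}\label{qz}
\|q_z\|_{L^\infty}^2\lesssim\|h\|E^{1/2}.
\end{equation}
Since $q|_{z=0}$ is constant and $h\in L^2_T(L^1\cap L^2)$, we have
\[
E'=-\int_0^\infty h\cdot q_t\dd z=-\langle\Lambda h,h\rangle-\int_0^\infty h\cdot\Theta(q)\tau\dd z .
\]
An integration by parts bounds the last integral by $C|\tau|(\|q_z\|_{L^\infty}+E)$. Now \eqref{schur}, \eqref{qz} and Young's inequality give
\[
E'+c\|h\|^2\lesssim|\tau|E+|\tau|^{4/3}E^{1/3}\lesssim(1+|\tau|^2)(1+E).
\]
Consequently $\sup E$, $\|h\|_{L^2_TL^2}$, $\|q_z\|_{L^4_TL^\infty}$ and $\|q_t\|_{L^2_T(L^2+L^\infty)}$ are bounded in terms of $\|\tau\|_{L^2}$. Read \eqref{red2} as a linear equation for $q-\bar q$, with $b=C(|\tau|+\|q_z\|_{L^\infty})$. Lemma \ref{lem:lin1d}, applied to $\phi$, bounds $\|q-\bar q\|_\cZ$ in terms of $\|\tau\|_{L^2}$.

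\emph{Step 3: conclusion.} Bounded sets of $\cZ$ are weakly precompact. On bounded $z$-intervals they are precompact in the uniform norm and in $L^2_TH^1$. We can therefore pass to the limit in \eqref{red2} along any convergent sequence of parameters, and the set of solvable $\mathfrak p$ is closed. It contains all $\mathfrak p$ with $\tau=0$, and the parameter space is connected.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Existence and uniqueness follow from Lemma \ref{lem:global}. The gradient of a function in $L^2_TH^2\cap H^1(0,T;L^2)$ has a trace in $H^{1/4}(0,T;L^2(\Gamma))$; see \cite[Vol.~II, Ch.~4]{LM}. Applying this to $Z^\alpha u^0$ gives
\[
\bar s\in H^8(\Gamma;H^{1/4}(0,T))\subset C^6(\Gamma;H^{1/4}(0,T)).
\]
By \eqref{wallode}, $\bar q\in C^6(\Gamma;H^1(0,T))$. Hence $\tau\in C^6(\Gamma;H^{1/4}(0,T))$.

By Lemma \ref{lem:global}, the dilated profile $d^b(\mu z,t)$ is a smooth function of $\mathfrak p$ with values in $\cZ$. It follows that $s^b(\mu z,t)$ and $\cS^b(\mu z,t)$ are smooth functions of $\mathfrak p$ with values in $(1+z)^{-1}L^2_TL^2$. On these functions $\mu\pp_\mu$ acts as $z\pp_z$. So for $|\alpha|\le6$, in a chart of $\Gamma$, each of $Z^\alpha d^b$, $Z^\alpha s^b$, $Z^\alpha\cS^b$ is a smooth function of the $6$-jet of $(\nu,d_0,\tau)$ at $x'$. This gives the bound on $d^b$, and also
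\begin{equation}\label{Sb}
\sup_{x'}\|(1+z)Z^\alpha(s^b,\cS^b)\|_{L^2_TL^2}<\infty,\qquad|\alpha|\le6 .
\end{equation}

Let $\psi_\delta(t)=\psi(t-\delta)$ for $t>\delta$ and $\psi_\delta(t)=0$ otherwise. By uniqueness, replacing $\tau$ by $\tau_\delta$ replaces $s^b$ by $(s^b)_\delta$. The jets of $(\nu,d_0,\tau_\delta)$, for $0\le\delta\le T$ and $x'$ in a compact part of the chart, form a compact set. A smooth map is Lipschitz on such a set. Therefore
\[
\|(1+z)(Z^\alpha s^b-(Z^\alpha s^b)_\delta)\|_{L^2_TL^2}\lesssim\sum_{|\beta|\le6}\|\pp_{x'}^\beta(\tau-\tau_\delta)\|_{L^2(0,T)} .
\]
Extension by zero is bounded on $H^{1/4}$. Hence $\|\psi\|^2_{H^{1/4}(0,T)}$ is equivalent to
\[
\|\psi\|_{L^2(0,T)}^2+\int_0^T\delta^{-3/2}\|\psi-\psi_\delta\|_{L^2(0,T)}^2\dd\delta,
\]
and the bound on $s^b$ follows.
\end{proof}

\subsection{Construction of the approximate solution}
We control only one normal derivative of $d^0$. The first lemma smooths it at the scale $\e$.

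\begin{lemma}\label{lem:r}
There is a function $r$, vanishing on $\Gamma$ and at $t=0$, such that
\[
\sup_{t\le T}\big(\|r\|_{\e,6}+\|\e^2\nabla^2(d^0+r)\|_6\big)+\|\pp_tr\|_{L^2_TH^{0,6}}\lesssim\e .
\]
\end{lemma}

\begin{proof}
In the collar put $\vartheta=e^{-y/\e}*\pp_y(d^0-d_0)$, and let $r=-\chi\vartheta$. The functions $(y\pp_y)^je^{-y/\e}$ are $O(\e)$ in $L^1(\R_+)$. By \eqref{conv} and \eqref{outer},
\[
\sup_t\|\vartheta\|_8+\|\pp_t\vartheta\|_{L^2_TH^{0,7}}\lesssim\e .
\]
Also $\pp_y\vartheta=\pp_y(d^0-d_0)-\vartheta/\e$ is bounded in $H^{0,8}$. Thus $\nabla r$ is bounded in $H^{0,7}$. It follows that all second derivatives of $d^0+r$ are bounded in $H^{0,6}$, except possibly $\pp_y^2$ in $\{y<y_0\}$. There $\pp_y(d^0+r)=\pp_yd_0+\vartheta/\e$, and the $y$-derivative of this is $O(\e^{-1})$ in $H^{0,6}$.
\end{proof}

The second lemma turns the layer shear into an admissible velocity field.

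\begin{lemma}\label{lem:uc}
There is $u^c\in L^2_T\V$ such that
\begin{equation}\label{uc}
\sum_{|\alpha|\le4}\|Z^\alpha u^c\|_{\cH_T}+\|\nabla u^c-\lay{s^b\otimes\nu}\|_{L^2_TH^{0,4}}\lesssim\e .
\end{equation}
Moreover, $\|u^c\cdot\nabla\phi\|_{L^2_TH^{0,4}}\lesssim\e\sup_t\ns{\phi}{5}$ for every $\phi$.
\end{lemma}

\begin{proof}
Extend $s^b$ by zero outside $(0,T)$, take the Fourier transform in time, and let $\kappa=(1+i\zeta)^{1/2}$. On $\Gamma\times\R_+$ define $V$ by
\[
\widehat V(x',y,\zeta)=\int_0^ye^{-\kappa(y-y')}\,\widehat{s^b}(x',y'/\e,\zeta)\dd y' .
\]
The multiplier $e^{-\kappa y}$ is bounded and holomorphic for $\operatorname{Im}\zeta<0$. So $V$ vanishes for $t<0$. It is real and orthogonal to $\nu$, it vanishes at $y=0$, and
\[
\pp_y\widehat V-\widehat{s^b}(x',y/\e,\zeta)=-\kappa\widehat V .
\]
Since $\operatorname{Re}\kappa\ge|\kappa|/\sqrt2$, we have $\|(y\pp_y)^je^{-\kappa y}\|_{L^2(\R_+)}\lesssim|\kappa|^{-1/2}$. We apply \eqref{conv} and Young's inequality, with the second factor in $L^1_y$. For $|\alpha|\le6$ this gives
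\[
|\kappa|\,\|Z^\alpha\widehat V\|_{L^2(\Gamma\times\R_+)}\lesssim\e|\kappa|^{1/2}\sum_{|\beta|\le6}\|(1+z)Z^\beta\widehat{s^b}\|_{L^2(\Gamma\times\R_+)} .
\]
Now $|\kappa|=(1+\zeta^2)^{1/4}$, so Proposition \ref{prop2} yields
\begin{equation}\label{V}
\|Z^\alpha V\|_{H^{1/2}(\R;L^2)}+\|Z^\alpha(\pp_yV-s^b(x',y/\e,t))\|_{L^2_TL^2}\lesssim\e,\qquad|\alpha|\le6 .
\end{equation}

Put $\Psi=\int_0^yV\dd y'$ and $\nabla'=\nabla-\nu\pp_y$, and define
\[
u^c=\curl(\chi\Psi\times\nu)=\chi V+\tilde u,\qquad \tilde u=\chi'\Psi+\chi\nabla'\times(\Psi\times\nu).
\]
This field is divergence free, and both $V$ and $\tilde u$ vanish on $\Gamma$. By \eqref{conv}, $\|\nabla\tilde u\|_4\lesssim\|V\|_6$. Hence \eqref{V} implies \eqref{uc}. Finally,
\[
u^c\cdot\nabla=\chi(\nu\times V)\cdot(\nu\times\nabla)+(\tilde u/\varrho)\cdot\varrho\nabla
\]
is a combination of the $Z_j$ whose coefficients are $O(\e)$ in $L^2_TH^{0,4}$. The last claim follows from Lemma \ref{lem:prod}(ii).
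\end{proof}

We define
\[
u^a=u^0+u^c,\qquad d^a=d^0+r+\lay{d^b},\qquad J^a=J(u^a,d^a)=(d^a,\pi^a,\xi^a).
\]
Then $u^a=0$ on $\Gamma$, and $d^a=d_0$ on $\Gamma$ and at $t=0$. Let $\cU=(U,D)=(u-u^a,d-d^a)$. Subtracting \eqref{TIF} shows that \eqref{ext}, \eqref{ibc} is equivalent to the following system with zero past:
\begin{equation}\label{err}
\begin{cases}
\pp_t(U+u^c)+\di(u^0\otimes U+U\otimes u^0)+\nabla P-\di\big(\cS'(J^a)J\cU\big)=F^a+\di\mathcal N_1(\cU),\\
\pp_tD+(u^a+U)\cdot\nabla D+U\cdot\nabla d^a-\cR'(J^a)J\cU=G^a+\mathcal N_2(\cU),\\
\di U=0,\qquad (U,D)|_\Gamma=0 .
\end{cases}
\end{equation}
The sources and the nonlinear terms are
\begin{align*}
F^a&=\di\big(\cS(J^a)-\cS(J^0)-\lay{p^b}I-u^a\otimes u^a+u^0\otimes u^0\big),\\
G^a&=\cR(J^a)-\pp_td^a-u^a\cdot\nabla d^a,\\
\mathcal N_1(\cU)&=\cS(J^a+J\cU)-\cS(J^a)-\cS'(J^a)J\cU-u^c\otimes U-U\otimes u^c-U\otimes U,\\
\mathcal N_2(\cU)&=\cR(J^a+J\cU)-\cR(J^a)-\cR'(J^a)J\cU .
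\end{align*}

\section{Justification of the high Ericksen number limit}\label{sec:just}
For $0\le k\le4$ and $0<t\le T$, let $\cX_{k,t}$ be the Banach space of pairs $\cU=(U,D)\in L^2_t\V\times L^\infty_tH^1_0$ with finite norm
\[
\|\cU\|_{\cX_{k,t}}=\|U\|_{L^6_tH^{0,k}}+\|\nabla U\|_{L^2_tH^{0,k}}+\sup_{(0,t)}\|D\|_{\e,k}+\|\e^2\nabla^2D\|_{L^2_tH^{0,k}} .
\]
We write $\cX_k=\cX_{k,T}$. Sources are measured by
\[
\|(F,\Phi,G)\|_{\cY_{k,t}}=\sum_{|\alpha|\le k}\big(\|Z^\alpha F\|_{L^2_tH^{-1}}+\|Z^\alpha\Phi\|_{\cH_t}\big)+\|G\|_{L^2_tH^{0,k}} .
\]
Note that $\|Z^\alpha\di S\|_{H^{-1}}\lesssim\|S\|_{|\alpha|}$ for every matrix field $S$.

\subsection{Estimates of the source terms}
We first record the size of the approximate solution.

\begin{lemma}\label{lem:app}
For small $\e$ we have $\frac34\le|d^a|\le\frac54$, $\sup_t\ns{d^a}{5}\lesssim1$ and $\sup_t\|\pi^a\|_4\lesssim\e^{1/2}$. The function
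\[
b_0=1+\ns{(\nabla u^0,\pp_td^0,\pi^a,\lay{\pi^b})}{4}+\e^{-1/2}\big\|\big(\nabla u^c,\e^2\nabla^2d^a,\pp_t(d^a-d^0)\big)\big\|_4
\]
is bounded in $L^2(0,T)$. For $k\le4$,
\begin{equation}\label{mult}
\|\psi\phi\|_k\lesssim b_0\|\phi\|_{\e,k}\quad\text{if }\psi\in\{\xi^a,\ \pi^a\otimes\pi^a,\ \pp_td^a\},\qquad\quad \|\pi^a\phi\|_k\lesssim b_0\|\phi\|_k .
\end{equation}
Moreover, $J^a-J^0-\lay{J^b}=(r,\tilde\pi,\tilde\xi)$ with $\|\tilde\pi\|_{L^\infty_TH^{0,4}}+\|\tilde\xi\|_{L^2_TH^{0,4}}\lesssim\e$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop2} and \eqref{scale},
\[
\sup_t\big(\|\lay{d^b}\|_{\e,5}+\|\lay{\pi^b}\|_4\big)+\big\|\big(\e\nabla\lay{\pi^b},\lay{\xi^b},\lay{\pp_td^b}\big)\big\|_{L^2_TH^{0,4}}\lesssim\e^{1/2}.
\]
In $\e\nabla\lay{d^b}$ and $\e^2\nabla^2\lay{d^b}$, each derivative that does not act on the variable $z$ gains a factor $\e$. Together with Lemmas \ref{lem:r}, \ref{lem:uc} and \ref{lem:prod}(i), this gives all the stated norm bounds.

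Each $\psi$ in \eqref{mult} can be written as $\psi_1+\psi_2$ with
\begin{equation}\label{split}
\ns{\psi_1}{4}+\e^{-1/2}\|\psi_2\|_4\lesssim b_0 .
\end{equation}
So \eqref{mult} follows from Lemma \ref{lem:prod}(i),(ii). Finally, $|r|\lesssim\e^{1/2}$, $|d^0-\bar q|\lesssim y^{1/2}$ and $|d^b|\lesssim(1+z)^{-1}$. Hence $|d^a-q|\lesssim\e^{1/4}$ where $y\le\e^{1/2}$, and $|d^a-d^0|\lesssim\e^{1/2}$ elsewhere.
\end{proof}

\begin{lemma}\label{lem:source}
We have $\|(F^a,-u^c,G^a)\|_{\cY_{4,T}}\lesssim\e$.
\end{lemma}

\begin{proof}
In this proof $O(\e)$ refers to the norm of $L^2_TH^{0,4}$. We claim that, for $\cF=\cS$ and $\cF=\cR$,
\begin{equation}\label{claim}
\cF(J^a)=\cF(J^0)+\lay{\cF^b}+O(\e).
\end{equation}
Put $d^*=d^0+\lay{d^b}=d^a-r$. By \eqref{form},
\begin{align*}
\cF(J^a)-\cF(J^0+\lay{J^b})={}&F_1(d^*)\tilde\xi+F_2(d^*)\big[\tilde\pi,\pi^a+\lay{\pi^b}\big]\\
&+(F_1(d^a)-F_1(d^*))\xi^a+(F_2(d^a)-F_2(d^*))[\pi^a,\pi^a].
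\end{align*}
Its $H^{0,4}$ norm is at most $C\|\tilde\xi\|_4+Cb_0(\|\tilde\pi\|_4+\|r\|_{\e,4})$. So it is $O(\e)$.

Next let $F_3(d,v)=\int_0^1F_1'(d+\theta v)\dd\theta$. With the profiles evaluated at $z=y/\e$, define
\[
\mathcal G(d,\xi,\theta)=F_3(d,\theta d^b)[d^b]\,\xi+F_1(d+\theta d^b)\xi^b+\theta F_2(d+\theta d^b)[\pi^b,\pi^b].
\]
Then
\[
\cF(J^0+\lay{J^b})-\cF(J^0)-\lay{\cF^b}=\chi\big(\mathcal G(d^0,\xi^0,\chi)-\mathcal G(\bar q,\bar\xi,1)\big).
\]
By Taylor's formula, the right side is a sum of terms of the two forms
\[
(d^0-\bar q\ \text{ or }\ \chi-1)\cdot\chi\,(d^b\xi^0\ \text{ or }\ \xi^b\ \text{ or }\ \pi^b\pi^b),\qquad\quad(\xi^0-\bar\xi)\,\chi d^b,
\]
with coefficients bounded in $\ns{\cdot}{4}$. By Lemma \ref{lem:prod}(iii),
\[
\ns{y^{-1/2}(d^0-\bar q,\chi-1)}{4}\lesssim1,\qquad \ns{y^{-1/2}(\xi^0-\bar\xi)}{4}\lesssim\|u^0\|_{2,4}.
\]
By \eqref{scale},
\[
\|y^{1/2}\lay{(d^b,\pi^b)}\|_{L^\infty_TH^{0,5}}+\|y^{1/2}\lay{\xi^b}\|_{L^2_TH^{0,4}}\lesssim\e .
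\]
The remaining factors $\ns{\xi^0}{4}$ and $\ns{\pi^b}{4}$ are bounded in $L^2(0,T)$. So each term is $O(\e)$, and \eqref{claim} follows.

By Lemmas \ref{lem:prod}(i) and \ref{lem:uc}, $\ns{u^c}{4}$ is bounded in $L^3(0,T)$, and $\|u^c\|_{L^6_TH^{0,4}}\lesssim\e$. Hence $u^a\otimes u^a-u^0\otimes u^0=O(\e)$, and
\[
F^a=\di\lay{\cS^b-p^bI}+\di O(\e).
\]
By \eqref{layerid}, the first divergence contains only tangential derivatives. Lemma \ref{lem:prod}(iii), \eqref{scale} and \eqref{Sb} show that its conormal derivatives of order at most $4$ have norm $\lesssim\e^{3/2}$ in $L^2_TH^{-1}$.

For the director, \eqref{claim}, \eqref{TIF} and \eqref{layerid} give
\[
G^a=-\pp_tr-u^c\cdot\nabla d^a-u^0\cdot\nabla r-u^0\cdot\nabla\lay{d^b}+O(\e).
\]
The first two terms are $O(\e)$ by Lemmas \ref{lem:r} and \ref{lem:uc}. So is the third, since $\|u^0\cdot\nabla r\|_4\lesssim\ns{\nabla u^0}{4}\|r\|_5$. For the last, write
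\[
u^0=y\bar s+y^{3/2}\psi,\qquad \psi=y^{-1/2}\int_0^1\big(\pp_yu^0(x',\theta y)-\bar s\big)\dd\theta .
\]
Lemma \ref{lem:prod}(iii) gives $\ns{\psi}{4}\lesssim\|u^0\|_{2,4}$. Since $\bar s\cdot\nabla$ is tangential and $y\nabla$ is conormal,
\[
\|u^0\cdot\nabla\lay{d^b}\|_4\lesssim\|u^0\|_{2,4}\,\|y^{1/2}\lay{d^b}\|_5\lesssim\e\|u^0\|_{2,4}.
\]
The required bound on $u^c$ is contained in \eqref{uc}.
\end{proof}

\subsection{Estimates for the error terms}
The central estimate concerns the linear system with zero past
\begin{equation}\label{lin}
\begin{cases}
\pp_t(U-\Phi)+\di(u^0\otimes U+U\otimes u^0)+\nabla P-\di\big(\cS'(J^a)J\cU\big)=F,\\
\pp_tD+w\cdot\nabla D+U\cdot\nabla d^a-\cR'(J^a)J\cU=G,\qquad w=u^a+v .
\end{cases}
\end{equation}

\begin{proposition}\label{prop:lin}
Let $\e$ be small, $0\le k\le4$ and $t\le T$. Let $v\in L^2_t\V$ satisfy $\|\nabla v\|_{L^2_tH^{0,4}}\le\e^{1/2}$. For sources with finite $\cY_{k,t}$ norm, system \eqref{lin} has a unique solution in $\cX_{k,t}$, and
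\[
\|\cU\|_{\cX_{k,t}}\le C\|(F,\Phi,G)\|_{\cY_{k,t}} .
\]
The constant $C$ is independent of $\e$, $v$ and $t$.
\end{proposition}

\begin{proof}
Let $b=b_0+\e^{-1/2}\|\nabla v\|_4$, which is bounded in $L^2(0,t)$. By Lemma \ref{lem:prod}(ii),(iii), both $\nabla w$ and $w\cdot\nabla d^a$ split as in \eqref{split}, with $b$ in place of $b_0$. So the first inequality of \eqref{mult} holds for them too, with $b$.

Write $M,K,B,a$ for the values of these tensors at $d^a$, and put $\eta=\e^2\di(a\nabla D)$. In Steps 1--3 we study the principal system
\begin{equation}\label{prin}
\begin{cases}
\pp_t(U-\Phi)+\nabla P-\di(M\nabla U+K\eta)=F,\\
\pp_tD+w\cdot\nabla D+U\cdot\nabla d^a-B\nabla U-\gamma_1^{-1}\eta=G .
\end{cases}
\end{equation}

\emph{Step 1: the energy estimate for $\Phi=0$.} A solution in $\cX_{0,t}$ has $\pp_tU\in L^2_t\V'$ and $\pp_tD\in L^2_tL^2$, which justifies the computations below. Since $\|\e\nabla a\|_{L^\infty}\lesssim b$, Lemma \ref{lem:ell}(i) gives
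\begin{equation}\label{ell}
\|\e^2\nabla^2D\|\lesssim\|\eta\|+b\|\e\nabla D\| .
\end{equation}
Let $E=\|U\|^2+\|D\|^2+\e^2\langle a\nabla D,\nabla D\rangle$. Test the first equation with $U$ and the second with $D-\eta$. As $w$ is divergence free and vanishes on $\Gamma$, we obtain
\begin{align*}
&\tfrac12E'+\langle M\nabla U+K\eta,\nabla U\rangle+\langle B\nabla U+\gamma_1^{-1}\eta,\eta\rangle\\
&\qquad=\langle F,U\rangle+\langle G,D-\eta\rangle+\langle B\nabla U+\gamma_1^{-1}\eta,D\rangle+I_1+I_2+I_3,
\end{align*}
where
\begin{gather*}
I_1=-\langle U\cdot\nabla d^a,D\rangle,\qquad I_2=\langle U\cdot\nabla d^a,\eta\rangle,\\
I_3=\tfrac12\e^2\langle(\pp_ta+w\cdot\nabla a)\nabla D,\nabla D\rangle-\e^2\langle a\nabla D,\nabla D\,\nabla w\rangle .
\end{gather*}
By Lemma \ref{lem:coer} and Korn's inequality, the two inner products on the left add up to at least $c(\|\nabla U\|^2+\|\eta\|^2)$. Hardy's inequality gives
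\[
|I_1|\le\|U/\varrho\|\,\|\varrho\nabla d^a\|_{L^\infty}\|D\|\lesssim\|\nabla U\|\,\|D\| .
\]
The same argument would bound $I_2$ only by a large multiple of the dissipation. We therefore integrate by parts first, using $U|_\Gamma=0$:
\begin{align*}
|I_2|=\big|\langle\nabla(\pi^aU),a\,\e\nabla D\rangle\big|
&\lesssim\big(\|\pi^a\|_{L^\infty}\|\nabla U\|+\|\varrho\nabla\pi^a\|_{L^\infty}\|U/\varrho\|\big)\|\e\nabla D\|\\
&\lesssim b\|\nabla U\|\,\|\e\nabla D\| .
\end{align*}
By \eqref{mult} with $\phi=\e\nabla D$, and by \eqref{ell},
\[
|I_3|\lesssim b\|\e\nabla D\|\big(\|\eta\|+b\|\e\nabla D\|\big).
\]
Altogether,
\[
E'+c(\|\nabla U\|^2+\|\eta\|^2)\lesssim b^2E+\|F\|_{\V'}^2+\|G\|^2 .
\]
Gronwall's inequality and \eqref{ell} bound $\sup E$ and the $L^2_tL^2$ norms of $\nabla U$, $\eta$ and $\e^2\nabla^2D$. The first equation then bounds $\pp_tU-\Delta U$ in $L^2_t\V'$. By Lemma \ref{lem:stokes},
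\begin{equation}\label{level0}
\|\cU\|_{\cX_{0,t}}+\|U\|_{\cH_t}\lesssim\|F\|_{L^2_t\V'}+\|\Phi\|_{\cH_t}+\|G\|_{L^2_tL^2},
\end{equation}
so far for $\Phi=0$.

\emph{Step 2: solvability.} Fix $\e$ and $\Phi=0$. The left side of \eqref{prin} is a bounded operator into $L^2_t\V'\times L^2_tL^2$ from the space of pairs
\[
U\in L^2_t\V\cap H^1(0,t;\V'),\qquad D\in L^2_t(H^2\cap H^1_0)\cap H^1(0,t;L^2)
\]
with zero initial values. Move $(M,K,B,a,w)$ along the segment to $(\mathrm{Id},0,0,\mathrm{Id},0)$, and scale the term $U\cdot\nabla d^a$ to zero at the same time. Inequality \eqref{coer} and the bounds of Step 1 hold uniformly along this path. At its end we have the Stokes equation and the heat equation, uncoupled. The method of continuity gives existence.

For general $\Phi$, let $U_1$ be the solution given by Lemma \ref{lem:stokes} with sources $0$ and $\Phi$. The pair $(U-U_1,D)$ must solve \eqref{prin} with sources
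\[
F+\di(M\nabla U_1-\nabla U_1),\qquad0,\qquad G+B\nabla U_1-U_1\cdot\nabla d^a .
\]
By Hardy's inequality, existence, uniqueness and \eqref{level0} follow for all $\Phi$.

\emph{Step 3: conormal derivatives.} View $Z_j$ as a vector field and set
\[
\cL_jU=Z_jU-(U\cdot\nabla)Z_j+(\di Z_j)U=\curl(U\times Z_j),\qquad \cL_j^\sharp U=Z_jU+(\nabla Z_j)^\top U .
\]
The operator $\cL_j$ preserves the conditions $\di U=0$ and $U|_\Gamma=0$. The operator $\cL_j^\sharp=-\cL_j^*$ maps gradients to gradients. For $|\alpha|=k\ge1$ there are smooth time-independent matrices $C_\beta$ with
\[
(\cL^\sharp)^\alpha U=\cL^\alpha U+\sum_{|\beta|<k}C_\beta Z^\beta U .
\]
Apply $(\cL^\sharp)^\alpha$ to the first equation of \eqref{prin} and $Z^\alpha$ to the second. Then $(\cL^\alpha U,Z^\alpha D)$ solves \eqref{prin} with sources
\[
(\cL^\sharp)^\alpha F+F_\alpha,\qquad(\cL^\sharp)^\alpha\Phi-\sum_{|\beta|<k}C_\beta Z^\beta U,\qquad Z^\alpha G+G_\alpha .
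\]
Thus the commutator with the time derivative is a source of the type $\Phi$, of lower order. The terms $F_\alpha,G_\alpha$ collect the other commutators, which are of four kinds.
\begin{itemize}
\item For $S=M\nabla U+K\eta$, we have $\|(\cL^\sharp)^\alpha\di S-\di Z^\alpha S\|_{H^{-1}}\lesssim\|S\|_{k-1}$.
\item Write $\eta=a\,\e^2\nabla^2D+(\e\nabla a)(\e\nabla D)$. We use $\ns{d^a}{5}\lesssim1$, Lemma \ref{lem:prod}(ii) and \eqref{mult}. The commutators arising from $M\nabla U$, $B\nabla U$, $K\eta$ and $\eta$ are bounded in $L^2$ by a constant times $\|\nabla U\|_{k-1}+\|\e^2\nabla^2D\|_{k-1}+b\|D\|_{\e,k}$.
\item Since $U\cdot\nabla d^a=(U/\varrho)\cdot\varrho\nabla d^a$, Lemma \ref{lem:prod}(ii),(iii) with $m=3$ gives
\[
\|Z^\alpha(U\cdot\nabla d^a)-\cL^\alpha U\cdot\nabla d^a\|\lesssim\ns{d^a}{5}\|\nabla U\|_{k-1}.
\]
\item By Lemma \ref{lem:prod}(iv) and (i),
\[
\|[Z^\alpha,w\cdot\nabla]D\|\lesssim\ns{\nabla u^0}{4}\|D\|_k+\|\nabla(u^c+v)\|_4\ns{D}{k}\lesssim b\|D\|_{\e,k}.
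\]
\end{itemize}
Hence
\[
\|F_\alpha\|_{H^{-1}}+\|G_\alpha\|\lesssim\|\nabla U\|_{k-1}+\|\e^2\nabla^2D\|_{k-1}+b\|D\|_{\e,k}.
\]
Let $x_k(t)=\|\cU\|_{\cX_{k,t}}+\sum_{|\alpha|\le k}\|Z^\alpha U\|_{\cH_t}$. Estimate \eqref{level0} gives, for $t'\le t$,
\[
x_k(t')\lesssim\|(F,\Phi,G)\|_{\cY_{k,t}}+x_{k-1}(t)+\|bx_k\|_{L^2(0,t')} .
\]
By Lemma \ref{lem:gron} and induction, $x_k(t)\lesssim\|(F,\Phi,G)\|_{\cY_{k,t}}$, provided that $x_k(t)$ is finite.

Finiteness is proved in the same induction, for fixed $\e$. No commutator contains more than $k-1$ conormal derivatives of $U$, $\nabla U$, $\nabla D$ or $\nabla^2D$. For the transport term this uses the alternative bound $C\ns{w}{4}\|\nabla D\|_{k-1}$. So all commutators are bounded by $C_\e x_{k-1}(t)$. We may therefore replace the last derivative by a difference quotient along the flow of $Z_j$, which preserves $\Omega$. We pull back $D$ as a function, $U$ by the Piola transform, and the momentum equation as a one-form. The generators of these pull-backs are $Z_j$, $\cL_j$ and $\cL_j^\sharp$. Estimate \eqref{level0} bounds the difference quotients uniformly, so $x_k(t)<\infty$.

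\emph{Step 4: lower-order terms.} By \eqref{form},
\begin{align*}
\cF'(J^a)J\cU={}&F_1(d^a)(\nabla U,\e^2\nabla^2D)+F_1'(d^a)[D]\xi^a\\
&+F_2'(d^a)[D][\pi^a,\pi^a]+2F_2(d^a)[\pi^a,\e\nabla D].
\end{align*}
The first term on the right gives the terms of \eqref{prin}, up to a multiple of $(\e\nabla a)(\e\nabla D)$. So \eqref{lin} is \eqref{prin} with an additional source $\cK\cU$. By \eqref{mult} and \eqref{outer},
\[
\|\cK\cU\|_{\cY_{k,t'}}\lesssim\big\|\,b\|D\|_{\e,k}+\|U\|_k\big\|_{L^2(0,t')} .
\]
Let $\mathcal T$ be the solution operator of \eqref{prin}. Lemma \ref{lem:gron} gives $\|\cU\|_{\cX_{k,t}}\lesssim\|(I-\theta\mathcal T\cK)\cU\|_{\cX_{k,t}}$ for $0\le\theta\le1$. By the method of continuity, $I-\mathcal T\cK$ is invertible, with uniformly bounded inverse.
\end{proof}

It remains to estimate the nonlinear terms $\mathcal N=(\mathcal N_1,\mathcal N_2)$.

\begin{lemma}\label{lem:nl}
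Let $k\in\{3,4\}$. If $\cU$ and $\cU'$ have norm at most $\rho\le\e^{1/2}$ in $\cX_{k,t}$, then
\[
\|\mathcal N(\cU)-\mathcal N(\cU')\|_{L^2_tH^{0,k}}\lesssim(\e^{-1/2}\rho+\e^{1/2})\|\cU-\cU'\|_{\cX_{k,t}} .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:prod}(i),
\begin{equation}\label{loss}
\sup_{(0,t)}\ns{D}{k}+\big\|\ns{\e\nabla D}{k}\big\|_{L^2(0,t)}\lesssim\e^{-1/2}\|\cU\|_{\cX_{k,t}} .
\end{equation}
For $\cU$ in the ball of radius $\e^{1/2}$, put $(d,\pi,\xi)=J^a+J\cU$. Then
\[
\sup_{(0,t)}\ns{d}{k}+\big\|\ns{\pi}{k}\big\|_{L^2(0,t)}\lesssim1,\qquad \|\pi\|_{L^\infty_tH^{0,k}}+\|\xi-\xi^0\|_{L^2_tH^{0,k}}\lesssim\e^{1/2}.
\]
Let $\cU_1,\cU_2$ be unit vectors of $\cX_{k,t}$, with $J\cU_i=(D_i,\pi_i,\xi_i)$. Up to symmetry and smooth functions of $d$, the second derivative $\cF''(d,\pi,\xi)[J\cU_1,J\cU_2]$ is a sum of the products
\[
D_1\xi_2,\qquad \pi_1\pi_2,\qquad D_1\pi\,\pi_2,\qquad D_1\xi^0D_2,\qquad D_1D_2(\xi-\xi^0),\qquad D_1D_2\,\pi\,\pi .
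\]
In each product, estimate the last factor in $\|\cdot\|_k$ and the others in $\ns{\cdot}{k}$. By \eqref{loss}, each has norm $\lesssim\e^{-1/2}$ in $L^2_tH^{0,k}$. Taylor's formula gives the claim for the terms coming from $\cS$ and $\cR$.

For the convective terms, Lemma \ref{lem:prod} and H\"older's inequality give
\[
\|U_1\otimes U_2\|_{L^2_tH^{0,k}}\lesssim\|U_1\|_{L^6_tH^{0,k}}^{1/2}\|\nabla U_1\|_{L^2_tH^{0,k}}^{1/2}\|U_2\|_{L^6_tH^{0,k}} .
\]
It suffices to note that $\|(u^c,0)\|_{\cX_4}\lesssim\e^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
\emph{Existence.} Let $\cU_0=0$. Define $\cU_{j+1}$ as the solution of \eqref{lin} with
\[
v=U_j,\qquad\Phi=-u^c,\qquad F=F^a+\di\mathcal N_1(\cU_j),\qquad G=G^a+\mathcal N_2(\cU_j).
\]
By Proposition \ref{prop:lin} and Lemmas \ref{lem:source} and \ref{lem:nl}, there is a constant $C_1$ such that, for small $\e$ and all $t\le T$,
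\begin{equation}\label{ball}
\|\cU_j\|_{\cX_{4,t}}\le3C_1\e\quad\Longrightarrow\quad\|\cU_{j+1}\|_{\cX_{4,t}}\le C_1\e+C\e^{3/2}\le2C_1\e .
\end{equation}
So the sequence is well defined and bounded by $2C_1\e$ in $\cX_4$.

The difference $\cU_{j+1}-\cU_j$ solves \eqref{lin} with $v=U_j$ and $\Phi=0$. Its sources are the differences of the nonlinear terms and $-(U_j-U_{j-1})\cdot\nabla D_j$. By Lemma \ref{lem:prod} and \eqref{loss},
\[
\|(U_j-U_{j-1})\cdot\nabla D_j\|_3\lesssim\|\nabla(U_j-U_{j-1})\|_3\,\ns{D_j}{4}\lesssim\e^{1/2}\|\nabla(U_j-U_{j-1})\|_3 .
\]
Therefore
\begin{equation}\label{contr}
\|\cU_{j+1}-\cU_j\|_{\cX_3}\le C\e^{1/2}\|\cU_j-\cU_{j-1}\|_{\cX_3}.
\end{equation}
For small $\e$ the sequence converges in $\cX_3$ to a solution $\cU$ of \eqref{err}. By weak compactness,
\begin{equation}\label{final}
\|\cU\|_{\cX_4}\le2C_1\e .
\end{equation}
By \eqref{loss}, $|D|\lesssim\e^{1/2}$, so $d=d^a+D$ takes values in $\cO$. By \eqref{length}, $|d|=1$. Thus $(u^a+U,d)$ is a regular solution of \eqref{EL}, \eqref{ibc}.

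\emph{Uniqueness.} Let $\cU'$ be the remainder of another regular solution. The function $t\mapsto\|\cU'\|_{\cX_{4,t}}$ is continuous and tends to $0$ as $t\to0$. As long as it is at most $3C_1\e$, $\cU'$ is a fixed point of the iteration on $[0,t]$. Then \eqref{ball} improves the bound to $2C_1\e$. Hence $\cU'$ satisfies \eqref{final}, and the argument for \eqref{contr} gives $\cU'=\cU$.

\emph{Convergence rates.} We have $d-d^0-\lay{d^b}=r+D$ and $u-u^0=u^c+U$. The bounds on $d$ and on $\nabla(u-u^0)$ in \eqref{rate1} and \eqref{rate2} follow from \eqref{final} and Lemmas \ref{lem:r}, \ref{lem:uc} and \ref{lem:prod}(i).

Hardy's inequality gives $\|u^b\|_{L^2(\R_+)}\le2\|zs^b\|_{L^2(\R_+)}$, and $\pp_zu^b=s^b$. By \eqref{Sb} and scaling,
\[
\|\lay{u^b}\|_{L^2_TH^{0,4}}+\|\nabla\lay{u^b}-\e^{-1}\lay{s^b\otimes\nu}\|_{L^2_TH^{0,4}}\lesssim\e^{1/2},\qquad\|\lay{u^b}\|_{L^2_TL^\infty}\lesssim1 .
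\]
It follows that
\begin{equation}\label{slipest}
\|u-u^0-\e\lay{u^b}\|_{L^2_TH^{1,4}}\lesssim\e .
\end{equation}
Since $H^{1,4}\subset L^\infty$, this completes \eqref{rate1}. Finally, \eqref{err} shows that $\|\pp_t(u-u^0)\|_{L^2_T\V'}\lesssim\e$, while $\|u-u^0\|_{L^2_T\V}\lesssim\e^{1/2}$. Hence $\sup_t\|u-u^0\|^2\lesssim\e^{3/2}$. \qed

\subsection{Proof of Theorem \ref{thm2}}
(i) At $z=0$ we have $d^b=d_0-\bar q$, which is also the trace of $d-d^0$. So if $\bar q\not\equiv d_0$, then $d^b\not\equiv0$ and uniform convergence fails. If $\bar q\equiv d_0$, then $(q,s)=(d_0,\bar s)$ solves \eqref{BL}, and $d^b\equiv0$ by uniqueness.

In the latter case \eqref{wallode} gives $B(d_0)\nabla u^0=0$ on $\Gamma$ for almost every $t$. By the trace inequality and estimate \eqref{short} of the appendix, for small $t$,
\[
\frac1t\int_0^t\|\nabla(u^0-u_0)\|^2_{L^2(\Gamma)}\dd t'\lesssim\frac1t\|u^0-u_0\|_{L^2_tH^1}\|u^0-u_0\|_{L^2_tH^2}\lesssim t^{1/2}.
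\]
Letting $t\to0$ shows that $B(d_0)\nabla u_0=0$ on $\Gamma$. This proves the sufficient condition. The bound away from the wall follows from \eqref{rate2} and $|d^b|\lesssim(1+z)^{-1}$.

(ii) The volume element in the collar is $(1+O(y))\dd x'\dd y$. Hence
\[
\|\lay{\phi}\|=\e^{1/2}\|\phi\|_{L^2(\Gamma\times\R_+)}+O\big(\e^{3/2}\|z\phi\|_{L^2(\Gamma\times\R_+)}\big).
\]
Apply this to $d^b$ and $s^b$, and use \eqref{rate1}.

(iii) By \eqref{slipest} and \eqref{rate1}, the pairs
\[
\big(\e^{-1}(u-u^0)-\lay{u^b},\ \e^{-1}(d-d^0-\lay{d^b})\big)
\]
are bounded in $L^2_TH^{1,4}\times L^\infty_TH^{0,4}$. Let $(u^1,d^1)$ be a weak-$*$ limit point. For every $\e$, the first component has trace $-u^b|_{z=0}=u_{\rm slip}$. So $u^1|_\Gamma=u_{\rm slip}$. Also $\lay{u^b}\to0$ in $L^2_TL^2$.

Let $\Omega'\Subset\Omega$. By \eqref{scale}, $\lay{d^b}=O(\e^{3/2})$ in $L^\infty_TH^4(\Omega')$. Thus $d-d^0=O(\e)$ in $L^\infty_TH^4(\Omega')$, and $u-u^0=O(\e)$ in $L^6_TH^4(\Omega')$. On $\Omega'$, the terms $H$ and $\sigma^E$, and all terms quadratic in $(u-u^0,d-d^0)$, are therefore $O(\e^2)$ in $L^2_TL^2$. Subtract \eqref{TIF} from \eqref{EL2}, divide by $\e$, and pass to the limit against test functions supported in $\Omega'\times[0,T)$. This gives \eqref{first} with zero initial data. The identity $2d^0\cdot(d-d^0)=-|d-d^0|^2$ gives $d^1\perp d^0$.

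The difference $(U,D)$ of two solutions of \eqref{first} has $U\in L^2_T\V$, $\pp_tU\in L^2_T\V'$ and $\pp_tD\in L^2_TL^2$. Test with $(U,D)$, and use \eqref{coer} with $h=0$ and $\|U\cdot\nabla d^0\|\lesssim\|\nabla U\|$. We obtain
\begin{equation}\label{uniq}
\frac{\mathrm d}{\mathrm dt}\|(U,D)\|^2+c\|\nabla U\|^2\lesssim(1+\|\nabla u^0\|_{L^\infty}^2)\|(U,D)\|^2 .
\end{equation}
So the solution is unique and the whole family converges. If $u_{\rm slip}\not\equiv0$, then
\[
\liminf_{\e\to0}\e^{-1}\|u-u^0\|_{L^2_TL^2}\ge\|u^1\|_{L^2_TL^2}>0 ,
\]
which proves the last assertion. \qed

\section*{Appendix}
\appendix
\section{Well-posedness of the limit problem}\label{app}
We prove Proposition \ref{prop1}. Let $T\le1$. For $U\in L^2_T\V$ with $U(0)=0$, put
\[
\mathcal M_k(U)=\|\pp_tU\|_{L^2_TH^{0,k}}+\|U\|_{L^2_TH^{2,k}}+\|U\|_{L^\infty_TH^{1,k}} .
\]
In this appendix the constants do not depend on $T$.

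\medskip\noindent\textbf{Step 1. The Stokes problem.} Consider
\begin{equation}\label{gstokes}
\pp_tU-\di(M(d_0)\nabla U)+\nabla P=F,\qquad U(t)\in\V,\qquad U(0)=0 .
\end{equation}
The form $\langle M(d_0)\nabla U,\nabla U'\rangle$ is symmetric, and it is coercive on $\V$ by \eqref{coer}. Testing the Galerkin approximations with $\pp_tU$ bounds $\pp_tU$ in $L^2_TL^2$ and $U$ in $L^\infty_T\V$.

For suitable $c,C>0$, the tensor $G\mapsto M(d_0)G+C(\tr G)I-cG^\top$ is positive definite on all matrices. It defines the same operator on divergence-free fields. So Lemma \ref{lem:ell}(ii) gives $\mathcal M_0(U)\lesssim\|F\|_{L^2_TL^2}$.

Now commute $(\cL^\sharp)^\alpha$ with the equation, by difference quotients, as in Step 3 of the proof of Proposition \ref{prop:lin}. For $|\alpha|=k$, the field $\cL^\alpha U$ solves \eqref{gstokes} with a source bounded in $L^2$ by $C(\|F\|_k+\|\pp_tU\|_{k-1}+\|U\|_{2,k-1})$. By induction,
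\begin{equation}\label{maxreg}
\mathcal M_k(U)\lesssim\|F\|_{L^2_TH^{0,k}},\qquad k\le8 .
\end{equation}

\noindent\textbf{Step 2. The director.} Let $\mathcal M_8(U)\le1$ and $u=u_0+U$. Then $u\in L^2_TW^{1,\infty}$ and $u|_\Gamma=0$. So the problem
\[
\pp_td+u\cdot\nabla d=B(d)\nabla u,\qquad d(0)=d_0,
\]
is solved by characteristics, and $|d|=1$. By Lemma \ref{lem:prod}, $H^{1,k}$ is an algebra for $k\ge3$, stable under smooth compositions. Apply $Z^\alpha$ and $Z^\alpha\nabla$ to the equation and use Lemma \ref{lem:prod}(iv). First for smooth $u$, and then by approximation, we obtain
\[
\|d(t)-d_0\|_{1,8}\lesssim\int_0^t\|u\|_{2,8}\dd t'\lesssim T^{1/2}
\]
as long as the left side is at most $1$. For small $T$ this holds on all of $[0,T]$.

For two such velocities, the equation for $d-d'$ contains the source $(u-u')\cdot\nabla d'$. By Lemma \ref{lem:prod}(ii),(iii), its $H^{1,7}$ norm is at most $C\|u-u'\|_{2,7}\|d'\|_{1,8}$. The same computation then gives
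\[
\|d-d'\|_{L^\infty_TH^{1,7}}\lesssim T^{1/2}\mathcal M_7(U-U').
\]

\noindent\textbf{Step 3. The fixed point.} Map $U$ to the solution $\widetilde U$ of \eqref{gstokes} with
\[
F=f-u\cdot\nabla u+\di(M(d)\nabla u_0)+\di\big((M(d)-M(d_0))\nabla U\big).
\]
The first three terms are bounded in $L^\infty_TH^{0,8}$. The $H^{0,8}$ norm of the last is at most $C\|d-d_0\|_{1,8}\|U\|_{2,8}$. Differences are estimated in the same way. By \eqref{maxreg} and Step 2,
\[
\mathcal M_8(\widetilde U)\lesssim T^{1/2},\qquad \mathcal M_7(\widetilde U-\widetilde U')\lesssim T^{1/2}\mathcal M_7(U-U').
\]
The set $\{\mathcal M_8\le1\}$ is complete for the norm $\mathcal M_7$. So for small $T$ there is a fixed point, and it solves \eqref{TIF}.

The difference of two solutions in the class of Proposition \ref{prop1} satisfies \eqref{uniq}. This gives uniqueness on any time interval, and we let $T_*$ be the supremum of the existence times. Since the construction works for every small $T$, it also yields
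\begin{equation}\label{short}
\|u^0-u_0\|_{L^\infty_tH^1}+\|u^0-u_0\|_{L^2_tH^2}\lesssim t^{1/2}
\end{equation}
for small $t$. \qed

\end{document}
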